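\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mg}{M_\gamma}
\newcommand{\Fs}{\mathcal{F}^{\mathrm{s}}_{\mathcal{O}}}

\title[Filling orbits are hyperbolic knots]{A short proof that filling orbits of Anosov flows are hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fenley, Pinsky and Shannon: a filling periodic orbit of a 3-dimensional Anosov flow with orientable invariant foliations has hyperbolic complement. The proof rests on two facts about the plane. A punctured plane has free fundamental group, and an orientation preserving homeomorphism that respects an oriented foliation of the plane fixes all of its periodic points. The same facts give the version of the theorem for non-divisible orbits, where the foliations need not be orientable.
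\end{abstract}

\maketitle

%-------------------------------------------------------
\section{Introduction}

The periodic orbits of an Anosov flow on a closed 3-manifold form an infinite family of knots. It is natural to ask which of these knots are hyperbolic, not least because surgery along them is a basic source of new Anosov flows.

For the geodesic flow of a closed hyperbolic surface, an orbit lying over a filling geodesic is a hyperbolic knot. A proof of this folklore theorem is given by Foulon and Hasselblatt \cite{FH}. For a general Anosov flow, call a periodic orbit \emph{filling} if it meets every incompressible embedded torus in the manifold. The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Fenley--Pinsky--Shannon {\cite[Theorem 1.1]{FPS}}]\label{thm:main}
Let $\gamma$ be a filling periodic orbit of an Anosov flow on a closed 3-manifold $M$. If the stable and unstable foliations of the flow are orientable, then $M\setminus\gamma$ admits a complete hyperbolic metric of finite volume.
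\end{theorem}

An orbit is \emph{non-divisible} if its class $b\in\pi_1(M)$ can be written as $a^n$ only with $n=\pm1$. With one more paragraph each, we also recover Theorem 1.2 and Corollary 1.3 of \cite{FPS}.

\begin{theorem}\label{thm:nondivisible}
Let $\gamma$ be a filling periodic orbit of an Anosov flow on a closed orientable 3-manifold $M$. If $\gamma$ is non-divisible, then $M\setminus\gamma$ admits a complete hyperbolic metric of finite volume.
\end{theorem}

\begin{corollary}\label{cor:mobius}
In a closed orientable 3-manifold, a filling periodic orbit of an Anosov flow whose weak stable leaf is non-orientable has hyperbolic complement.
\end{corollary}

Like the proof in \cite{FPS}, ours uses the orbit space and ends with Thurston's hyperbolization theorem. The steps in between are shortened in three places.
\begin{itemize}
\item To exclude tori, \cite{FPS} shows by cut-and-paste arguments along stable leaves that orbits are prime knots, and that an orbit homotopic to the core of a solid torus containing it is isotopic to that core. We replace both arguments by the observation that the kernel of $\pi_1(M\setminus\gamma)\to\pi_1(M)$ is free (Section \ref{sec:free}).
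\item To control the roots of $\gamma$ in $\pi_1(M)$, \cite{FPS} uses Fenley's theorem on chains of lozenges \cite{Fe95}. We use only the cyclic order on finitely many rays in the plane (Section \ref{sec:roots}).
\item To exclude annuli, \cite{FPS} uses the classification of Anosov flows on Seifert manifolds \cite{Ba96} and the exponential growth of $\pi_1(M)$ \cite{PT}. We need neither. If the complement were atoroidal and Seifert fibered, then $\pi_1(M)$ would be generated by two roots of a power of $\gamma$, and Section \ref{sec:roots} rules this out directly.
\end{itemize}
Theorem \ref{thm:main} is proved in Section \ref{sec:hyperbolicity}, and the other two statements in Section \ref{sec:nonorientable}. No result of \cite{FPS} is used. We do not revisit its results on several orbits, or its example showing that non-divisibility cannot be dropped.

Several of the ideas come from earlier work. The reduction to an orbit inside a solid torus, and the use of Brouwer's theorem to study roots, are taken from \cite{FPS}. The conclusion of Corollary \ref{cor:roots} below is contained in Lemma 4.5 there. Free fundamental groups in the universal cover were used to exclude tori for links over filling geodesics by Cremaschi and Rodr\'iguez-Migueles \cite{CR}. To our knowledge this idea goes back to the argument, due to Calegari, that is presented in \cite{FH}. Barthelm\'e and Fenley \cite{BF} showed that each lift of a periodic orbit is unknotted, and the punctured orbit space is a standard object in the theory of veering triangulations (see for instance \cite{PS}). The cyclic order on ends of leaves is classical, and underlies the ideal boundary of the orbit space \cite{Fe12}.

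%-------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a closed connected orientable 3-manifold with an Anosov flow, and $G=\pi_1(M)$ acts on the universal cover $\tilde M$ by deck transformations. Orientability of $M$ is automatic in Theorem \ref{thm:main}: there the stable, central and unstable line bundles are all orientable, and their sum is $TM$.

\begin{theorem}[Barbot \cite{Ba95}, Fenley \cite{Fe94}]\label{thm:orbitspace}
There is a homeomorphism $\tilde M\cong\R^2\times\R$ taking the orbits of the lifted flow to the lines $\{\mathrm{point}\}\times\R$.
\end{theorem}

We write $\O\cong\R^2$ for the \emph{orbit space}, the set of these lines. The group $G$ preserves the orientation of $\tilde M$ and the direction of the flow, so it acts on $\O$ preserving orientation. The weak stable foliation induces a non-singular $G$-invariant foliation $\Fs$ of $\O$. As for any foliation of the plane, its leaves are properly embedded lines and can be coherently oriented \cite{HR}. Fix such an orientation, and let $G^+\le G$ be the subgroup that preserves it. Then $G^+$ has index at most two, and $G^+=G$ when the weak stable foliation of $M$ is orientable.

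Since $\tilde M\cong\R^3$, the manifold $M$ is irreducible and aspherical. So every finite index subgroup of $G$ is torsion-free and has $H_3\cong\Z$. As $H_3(\Z^k)=0$ for $k\le2$, we obtain:
\begin{equation}\label{eq:large}
\text{no 2-generated abelian subgroup of $G$ has finite index.}
\end{equation}

Fix a periodic orbit $\gamma$ with a closed tubular neighborhood $N$, and put $\mg=M\setminus\operatorname{int}N$. The interior of $\mg$ is homeomorphic to $M\setminus\gamma$. We base fundamental groups at a point of $\partial N$. The image of $\pi_1(N)$ in $G$ is generated by an element $b$ representing $\gamma$, and it is the stabilizer of a lift of $\gamma$. This lift is a line, so $b$ has infinite order. If $z\in\O$ is the corresponding point, then
\[
\operatorname{Stab}_G(z)=\langle b\rangle\cong\Z .
\]

A 3-manifold is \emph{atoroidal} if every incompressible embedded torus in it is boundary parallel. We use the hyperbolization theorem in the following standard form.

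\begin{theorem}[Thurston \cite{Th}; see also \cite{Ka}]\label{thm:thurston}
Let $X$ be a compact, connected, orientable, irreducible and atoroidal 3-manifold whose boundary is a non-empty union of tori. Then either $X$ is Seifert fibered, or its interior admits a complete hyperbolic metric of finite volume.
\end{theorem}

We also need three textbook facts about compact connected orientable 3-manifolds.
\begin{enumerate}
\item[(T1)] A compressible torus in an irreducible manifold bounds a solid torus or is contained in a ball \cite[\S1.2]{Ha}.
\item[(T2)] An irreducible manifold with fundamental group $\Z^2$ is homeomorphic to $T^2\times[0,1]$ \cite[Chapter 10]{He}.
\item[(T3)] If $X$ is atoroidal and Seifert fibered, and $\partial X$ is a single torus, then $\pi_1(X)$ is generated by two elements $x,y$ such that $x^p=y^q\in\pi_1(\partial X)$ for some $p,q\ge1$.
\end{enumerate}

We recall why (T3) holds. The torus lying over a two-sided simple closed curve in the base orbifold is compressible or boundary parallel. So the curve bounds a disk with at most one cone point, or is parallel to the boundary through an annulus without cone points. This forces the base to be a disk with at most two cone points, or a M\"obius band with none. In the latter case $X$ also fibers over the disk with two cone points of order two (see \cite[\S2.1]{Ha}). Thus $X$ is a union of two fibered solid tori along a fibered annulus. Their cores $x$ and $y$ generate $\pi_1(X)$, and each has a positive power equal to a fiber in $\partial X$.

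%-------------------------------------------------------
\section{Freeness}\label{sec:free}

Let $F$ be the kernel of the surjection $\pi_1(\mg)\to G$, and let $P=Gz\subset\O$ be the set of all lifts of $\gamma$.

\begin{lemma}\label{lem:free}
The group $F$ is free.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:orbitspace}, the preimage of $\gamma$ in $\tilde M$ is $P\times\R$. It is a closed 1-dimensional submanifold, so $P$ is closed and discrete in $\O$. The complement $(\O\setminus P)\times\R$ is the covering space of $M\setminus\gamma$ associated to $F$. Hence $F\cong\pi_1(\O\setminus P)$, and the fundamental group of a non-compact surface is free.
\end{proof}

%-------------------------------------------------------
\section{Roots of periodic orbits}\label{sec:roots}

A theorem of Brouwer says that an orientation preserving homeomorphism of $\R^2$ with a periodic point has a fixed point \cite{Br,Fr}. In the presence of an invariant oriented foliation, more is true.

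\begin{lemma}\label{lem:plane}
Let $g$ be an orientation preserving homeomorphism of $\R^2$ that preserves a non-singular foliation, together with an orientation of its leaves. Then every periodic point of $g$ is fixed.
\end{lemma}

\begin{proof}
Let $u$ be a periodic point. By Brouwer's theorem, $g$ has a fixed point $w$. Let $\mathcal L$ be the set of leaves that contain $w$ or a point of the orbit of $u$. This is a finite set of disjoint, properly embedded, oriented lines, and $g$ permutes it.

In the sphere $\R^2\cup\{\infty\}$, the positive ends of these lines are arcs that meet only at $\infty$, so they are cyclically ordered around $\infty$. The map $g$ preserves the orientation of the sphere and sends positive ends to positive ends. Hence it permutes $\mathcal L$ by a rotation of this cyclic order. Since it fixes the leaf through $w$, the rotation is trivial.

Therefore $g$ maps the leaf through $u$ to itself, by an increasing homeomorphism. Every periodic point of an increasing homeomorphism of a line is fixed, so $g(u)=u$.
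\end{proof}

\begin{corollary}\label{cor:roots}
If $g\in G^+$ and $g^n\in\langle b\rangle$ for some $n\neq0$, then $g\in\langle b\rangle$. In particular, if $G^+=G$ then $\gamma$ is non-divisible.
\end{corollary}

\begin{proof}
The point $z$ is periodic for $g$, so $g(z)=z$ by Lemma \ref{lem:plane}, and $g\in\langle b\rangle$. If $G^+=G$ and $b=a^n$, it follows that $a=b^k$ for some $k$. Then $kn=1$, because $b$ has infinite order.
\end{proof}

%-------------------------------------------------------
\section{Hyperbolicity of filling orbits}\label{sec:hyperbolicity}

We now check the hypotheses of Theorem \ref{thm:thurston} for $\mg$.

\begin{lemma}\label{lem:irreducible}
The manifold $\mg$ is irreducible.
\end{lemma}

\begin{proof}
A sphere in the interior of $\mg$ bounds a ball in $M$. This ball does not contain $N$, since $b\ne1$, so it lies in $\mg$.
\end{proof}

\begin{lemma}\label{lem:atoroidal}
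If $\gamma$ is filling and non-divisible, then $\mg$ is atoroidal.
\end{lemma}

\begin{proof}
Let $T$ be an incompressible torus in the interior of $\mg$, so that $\pi_1(T)\cong\Z^2$ injects into $\pi_1(\mg)$. Since $\gamma$ is filling and misses $T$, the torus is compressible in $M$. It is not contained in a ball, for then $\Z^2$ would be a subgroup of the free group $F$. By (T1), $T$ bounds a solid torus $V\subset M$. We have $N\subset V$, as otherwise $T$ would compress in $\mg$.

Put $W=V\setminus\operatorname{int}N$. This manifold is cut out of $\mg$ by an incompressible torus, so it is irreducible and $\pi_1(W)$ injects into $\pi_1(\mg)$. Consequently the kernel $K$ of the surjection $\pi_1(W)\to\pi_1(V)$ embeds in $F$, and $K$ is free.

Since $\gamma$ is non-divisible, it generates $\pi_1(V)\cong\Z$. So in the universal cover $\tilde V$ of $V$, the preimage $\tilde N$ of $N$ is a single copy of $D^2\times\R$. The preimage $\tilde W$ of $W$ is connected, has fundamental group $K$, and meets $\tilde N$ in the annulus $\partial\tilde N$. As $\tilde V$ and $\tilde N$ are contractible, the Mayer--Vietoris sequence shows that
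\[
\Z\cong H_1(\partial\tilde N)\longrightarrow H_1(\tilde W)
\]
is an isomorphism. Hence the free group $K$ has rank one, and it is generated by the meridian $m$ of $N$. In the commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
1&\to&\langle m\rangle&\to&\pi_1(\partial N)&\to&\pi_1(N)&\to&1\\
 & &\downarrow& &\downarrow& &\downarrow& & \\
1&\to&K&\to&\pi_1(W)&\to&\pi_1(V)&\to&1
\end{array}
\]
the outer vertical maps are therefore isomorphisms, and so is the middle one. Thus $\pi_1(W)\cong\Z^2$. By (T2), $W\cong T^2\times[0,1]$, which means that $T$ is boundary parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $G^+=G$, so $\gamma$ is non-divisible by Corollary \ref{cor:roots}. By Lemmas \ref{lem:irreducible} and \ref{lem:atoroidal}, $\mg$ is irreducible and atoroidal.

Suppose that $\mg$ is Seifert fibered. Project the generators given by (T3) to $G$. We find that $G$ is generated by two elements $x,y$ with
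\[
x^p=y^q\in\langle b\rangle,\qquad p,q\ge1 .
\]
By Corollary \ref{cor:roots}, both $x$ and $y$ lie in $\langle b\rangle$. So $G$ is cyclic, contrary to \eqref{eq:large}. Theorem \ref{thm:thurston} now gives the hyperbolic metric.
\end{proof}

%-------------------------------------------------------
\section{Flows with non-orientable foliations}\label{sec:nonorientable}

Lemmas \ref{lem:irreducible} and \ref{lem:atoroidal} make no assumption on the foliations. To allow $G^+\ne G$, it is enough to repeat the last argument with $x^2$ and $y^2$ in place of $x$ and $y$.

\begin{proof}[Proof of Theorem \ref{thm:nondivisible}]
As before, $\mg$ is irreducible and atoroidal. Suppose that it is Seifert fibered, so that $G=\langle x,y\rangle$ with $h=x^p=y^q\in\langle b\rangle$. Let $C$ be the kernel of the action of $G$ on $P=Gz$. This is a normal subgroup of $G$, and it is cyclic because it is contained in $\langle b\rangle$. The element $h$ is central and fixes $z$, so it fixes every point of $P$. Hence every point of $P$ is periodic for $x^2$ and for $y^2$. These two elements lie in $G^+$, so Lemma \ref{lem:plane} gives $x^2,y^2\in C$. The quotient $G/C$ is then generated by two elements of order at most two, and the image of $(xy)^2$ generates a subgroup of index at most four in it. Moreover $(xy)^2$ commutes with $C$, since $\operatorname{Aut}(C)$ has order at most two. So $C$ and $(xy)^2$ generate a 2-generated abelian subgroup of finite index in $G$, contrary to \eqref{eq:large}. We conclude by Theorem \ref{thm:thurston}.
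\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mobius}]
The weak stable leaf of $\gamma$ is non-orientable exactly when $b$ reverses the leaf of $\Fs$ through $z$, that is, when $b\notin G^+$. If $b=a^n$, then $n$ must be odd. Since $a^2\in G^+$ and $(a^2)^n=b^2$, Corollary \ref{cor:roots} gives $a^2\in\langle b\rangle$. As $a^n\in\langle b\rangle$ with $n$ odd, we get $a\in\langle b\rangle$, and hence $n=\pm1$. So $\gamma$ is non-divisible, and Theorem \ref{thm:nondivisible} applies.
\end{proof}

\end{document}
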